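# A Darboux transformation with moving spectral parameters and the least number of self-consistent sources for rational solutions of the mKP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rational solutions with $n$ poles of the mKP equation with self-consistent sources (mKPESCS), in which all $2n$ parameters, including the spectral ones, are arbitrary functions of time. A Darboux transformation that uses only the spatial part of the Lax pair reduces the construction of the sources to linear algebra and linear ordinary differential equations. It shows that $2\sqrt n$ sources suffice for every analytic motion, away from isolated times, and that $\lfloor\sqrt{2n}\rfloor$ suffice for a generic motion. We also prove, with no ansatz for the sources, that a generic motion requires a degree $N$ with $N(N+3)\ge 2n$. This determines the least degree of the mKPESCS to within one for all $n$, and exactly for infinitely many $n$. For the KP equation with self-consistent sources it determines the least degree exactly for all $n$.

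## 1. Introduction

The KP equation with self-consistent sources (KPESCS) goes back to Mel'nikov [1]. It couples a wave to $N$ pairs of eigenfunctions of its own linear problem, and $N$ is called the degree. Xiao and Zeng constructed generalized Darboux transformations for this equation [2] and for the mKPESCS [3]. The main theorem of [3] introduces $n$ arbitrary functions $C_j(t)$ and raises the degree by $n$. Liu, Lin, Jin and Zeng [4] treated the extended KP and mKP hierarchies by varying the constants in a Wronskian, with one source for each varied function. For the KP and several other equations, Chvartatskyi, Dimakis and Müller-Hoissen [5] allowed a full matrix of functions of $t$, the number of sources being the rank of its derivative. In these constructions the spectral parameters are constants. To our knowledge, it has not been determined how many sources a prescribed motion of a rational solution really needs.

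Here we consider this question for the $n$-pole rational solutions, which include the multi-lump solutions. The answer is of order $\sqrt n$ rather than $n$. For a generic motion of the $2n$ parameters we prove the following.

- The mKPESCS of degree $N$ has a solution with this motion if $N(N+2)\ge 2n$.
- The KPESCS of degree $N$ has such a solution if $N(N+3)\ge 2n$.
- Neither equation has such a solution, even locally, if $N(N+3)<2n$.

Several known ideas enter the proofs. The correspondence between sums of squared eigenfunctions and ratios of differential operators comes from the constrained KP hierarchy [6–8], and Section 3 adapts the way it is used in [4]. The operators of Section 4 belong to the ideals of the Weyl algebra attached to rational KP solutions [9, 10]. The Hilbert series of such ideals were determined in [11]. The kernels of Section 5 are modelled on the additional symmetries of [12]. The new results are the upper and lower bounds for the degree.

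Section 2 fixes the equations and the potentials. Section 3 gives the Darboux transformation, and Section 4 uses it to construct solutions of small degree. The lower bound is proved in Section 5, and Section 6 contains examples.

## 2. The mKPESCS and its rational potentials

After the rescaling of $u,y,t$ described in [3], the mKPESCS of degree $N$ reads

$$4v_t-v_{xxx}+6v^2v_x-3D^{-1}v_{yy}-6v_xD^{-1}v_y+4\sum_{i=1}^N(\Psi_i\Phi_i)_x=0, \tag{2.1a}$$
$$\Psi_{i,y}=\Psi_{i,xx}+2v\Psi_{i,x},\qquad \Phi_{i,y}=-\Phi_{i,xx}+2v\Phi_{i,x}. \tag{2.1b}$$

The variable $y$ is real for mKPII and imaginary for mKPI, and everything below applies to both. All functions are complex valued. Our $v$ will be rational and $O(x^{-2})$, and $D^{-1}$ is the primitive in $x$ that vanishes at infinity. The KPESCS is

$$(4U_t-12UU_x-U_{xxx})_x-3U_{yy}+4\sum_{i=1}^N(q_ir_i)_{xx}=0, \tag{2.2a}$$
$$q_{i,y}=q_{i,xx}+2Uq_i,\qquad r_{i,y}=-r_{i,xx}-2Ur_i. \tag{2.2b}$$

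We write $\partial=\partial_x$ and
$$H_0=\partial_y-\partial^2,\qquad H_v=H_0-2v\partial,\qquad H_U=H_0-2U.$$

We recall the rational potentials [13–16]. Let $m=(\lambda_1,\dots,\lambda_n,\gamma_1,\dots,\gamma_n)\in\mathbb C^{2n}$, with the $\lambda_j$ distinct and nonzero. Put $\Lambda=\operatorname{diag}(\lambda_j)$, $\mathbf 1=(1,\dots,1)^T$ and
$$\Gamma_{jj}=\gamma_j,\qquad \Gamma_{jk}=\frac1{\lambda_j-\lambda_k}\quad(j\ne k),\qquad M=x+2y\Lambda+\Gamma .$$
Then
$$\tau=\det M,\qquad \sigma=\det(M+\Lambda^{-1}),\qquad v=\partial\ln\frac\sigma\tau,\qquad U=\partial^2\ln\tau. \tag{2.3}$$

Let $\theta=xz+yz^2$ and $\ell_j(h)=\operatorname{res}_{z=\lambda_j}\big((z-\lambda_j)^{-1}+\gamma_j\big)h$. For a vector $c$ independent of $z$,
$$\ell_j\big(e^\theta\,\mathbf 1^T(z-\Lambda)^{-1}c\big)=e^{\theta(\lambda_j)}(Mc)_j. \tag{2.4}$$
Hence all $\ell_j$ annihilate the wave function
$$\psi=e^\theta\big(1-\mathbf 1^T(z-\Lambda)^{-1}M^{-1}\mathbf 1\big)=e^\theta\big(1+wz^{-1}+\cdots\big).$$
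The identity $[\Lambda,M]=\mathbf 1\mathbf 1^T-I$ gives $w=-\tau_x/\tau$ and $\varphi:=\psi|_{z=0}=\sigma/\tau$. The function $e^{-\theta}H_U\psi$ vanishes at $z=\infty$, and $\ell_j(H_U\psi)=0$, so (2.4) yields $H_U\psi=0$. In particular $H_U\circ\varphi=\varphi H_v$.

The adjoint wave function $\psi^*$ is obtained from $\psi$ by the substitution $(x,y,\gamma)\to(-x,-y,-\gamma)$, which replaces $M$ by $-M^T$. It solves the second equation in (2.2b), and $\psi\psi^*=1+O(z^{-2})$. The conditions at $\lambda_j$ show that $\psi(x,y,z)\psi^*(x',y,z)$ has no residue there. Thus
$$\operatorname{Res}\ \psi(x,y,z)\psi^*(x',y,z)=0, \tag{2.5}$$
where $\operatorname{Res}=\frac1{2\pi i}\oint dz$ is taken over a large circle.

If $\dot\lambda_j=0$ and $\dot\gamma_j=3\lambda_j^2$, then (2.3) gives the well-known rational solutions of the mKP and KP equations without sources. For an arbitrary motion $m(t)$ put
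$$\xi=(\dot\lambda_j,\ \dot\gamma_j-3\lambda_j^2)\in\mathbb C^{2n},$$
and let $\delta$ denote the derivative with respect to $m$ in the direction $\xi$. Subtracting the source-free equations turns (2.1a) and (2.2a) into
$$\delta v+\sum_i(\Psi_i\Phi_i)_x=0, \tag{2.6}$$
$$\Big(\delta U+\sum_i(q_ir_i)_x\Big)_x=0. \tag{2.7}$$
So at each time the problem depends only on $(m,\xi)\in\mathbb C^{4n}$. *Generic* will mean outside a proper algebraic subset of this space.

## 3. A Darboux transformation without the time part of the Lax pair

Let $H$ be $H_v$ or $H_U$, with any smooth potential. Let $Q=Q_0\partial^N+\cdots$ be a differential operator with $Q_0\neq0$ and
$$H_0Q=QH. \tag{3.1}$$
Then $H$ preserves $\ker Q$. Solving a linear ordinary differential equation in $y$, we get a basis $h_1,\dots,h_N$ of $\ker Q$ with $Hh_i=0$. It extends to any simply connected domain on which the coefficients are smooth and $Q_0\ne0$. If it is normalized by initial values at a point, it depends smoothly on parameters such as $t$.

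With $W$ denoting the Wronskian, put
$$\chi_i=(-1)^{N-i}\,\frac{W(h_1,\dots,h_{i-1},h_{i+1},\dots,h_N)}{Q_0\,W(h_1,\dots,h_N)}.$$
We have $\sum_ih_i^{(k)}\chi_i=0$ for $k<N-1$, and the sum equals $1/Q_0$ for $k=N-1$. Hence $Q^{-1}=\sum_i h_i\partial^{-1}\chi_i$ as a pseudo-differential operator [7].

**Theorem 3.1.** *Assume (3.1). Let $\eta$ be a function and $P$ a differential operator.*

*(a) Suppose that $H=H_v$, $\operatorname{ord}P<N$ and $H_0P\partial-P\partial H_v=-2Q\eta\partial$. Then $\Psi_i=h_i$ and $\Phi_i=-P^*(\chi_i)$ satisfy (2.1b), and $\eta+\sum(\Psi_i\Phi_i)_x=0$.*

*(b) Suppose that $H=H_U$, $\operatorname{ord}P\le N$ and $H_0P-PH_U=-2Q\circ\eta$. Then $q_i=h_i$ and $r_i=-P^*(\chi_i)$ satisfy (2.2b), and $\eta+\sum(q_ir_i)_x$ is independent of $x$.*

**Proof.** (a) The operator $T=Q^{-1}P$ has negative order, so $T=-\sum\Psi_i\partial^{-1}\Phi_i$. Since $\partial H_v=(H_0-2\partial\circ v)\partial$, the hypothesis becomes
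$$H_vT-T(H_0-2\partial\circ v)=-2\eta .$$
For any functions $f,g$,
$$[\partial^2,f\partial^{-1}g]=f_{xx}\partial^{-1}g-f\partial^{-1}g_{xx}+2(fg)_x .$$
Together with $H_v\Psi_i=0$, this gives
$$2\sum(\Psi_i\Phi_i)_x-\sum\Psi_i\partial^{-1}\big(\Phi_{i,y}+\Phi_{i,xx}-2v\Phi_{i,x}\big)=-2\eta .$$
The part of order zero is the asserted identity. The negative part vanishes. Since $W(\Psi_1,\dots,\Psi_N)\ne0$, each expression in parentheses vanishes.

(b) Now $T=Q^{-1}P=c-\sum q_i\partial^{-1}r_i$ for a function $c$, and $[H_U,T]=-2\eta$. That is,
$$-2c_x\partial+c_y-c_{xx}+2\sum(q_ir_i)_x-\sum q_i\partial^{-1}(r_{i,y}+r_{i,xx}+2Ur_i)=-2\eta .$$
Comparing orders gives $c_x=0$, then (2.2b), and finally $\eta+\sum(q_ir_i)_x=-c_y/2$. ∎

**Remark.** Both hypotheses say that (3.1) survives a first-order deformation of the potential by $\eta$. No evolution in $t$ is imposed on the $h_i$. The degree equals the order of $Q$, so we look for intertwiners of low order.

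## 4. Solutions of small degree

Let $F(z,\zeta)=\sum F_{kl}\zeta^kz^l$ be a polynomial of total degree at most $N$. Division by $\zeta+\Gamma$ defines a vector polynomial $B(\zeta)$ of degree less than $\deg F$ and a constant vector $E(F)$:
$$(\zeta+\Gamma)B(\zeta)+F(\Lambda,\zeta)\mathbf 1=E(F),\qquad E(F)=\sum F_{kl}(-\Gamma)^k\Lambda^l\mathbf 1. \tag{4.1}$$
Put
$$R(F)=F(0,\zeta)-\sum_j\frac{B_j(\zeta)}{\lambda_j},\qquad \mathcal D_F=\sum F_{kl}z^l\partial_z^k+\sum_j\frac1{z-\lambda_j}B_j(\partial_z).$$
The maps $E$ and $R$ are linear in $F$ and rational in $m$.

The function $e^{-\theta}\mathcal D_Fe^\theta$ is rational in $z$ and is $O(z^N)$. Since $\partial^k\psi=e^\theta(z^k+\cdots)$, there is a unique differential operator $Q_F$ in $x$, of order at most $N$, with
$$\mathcal D_Fe^\theta-Q_F\psi=e^\theta\, O(z^{-1}).$$
Its coefficients are rational in $x,y$, with poles only on $\tau=0$. The coefficient of $\partial^N$ is
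$$Q_0(y)=\sum_{k+l=N}F_{kl}(2y)^k,$$
which is a nonzero polynomial when $\deg F=N$.

**Lemma 4.1.** *Suppose that $\deg F=N\ge\deg F_1$ and*
$$E(F)=0,\qquad E(F_1)+(\delta E)(F)=0. \tag{4.2}$$
*Then (2.2b), (2.7) have a solution with $N$ sources. If in addition*
$$R(F_1)+(\delta R)(F)=0, \tag{4.3}$$
*then (2.1b), (2.6) have a solution with $N$ sources. The sources exist on every simply connected domain where $Q_0\sigma\tau\ne0$.*

**Proof.** For $h$ holomorphic at $\lambda_j$, formula (4.1) gives
$$\ell_j(\mathcal D_Fh)=\Big[F(\lambda_j,\partial_z)+(\partial_z+\gamma_j)B_j(\partial_z)+\sum_{k\ne j}\frac{B_k(\partial_z)}{\lambda_j-\lambda_k}\Big]h\,\Big|_{z=\lambda_j}=E(F)_j\,h(\lambda_j).$$
Also $\ell_j(Q_F\psi)=0$. By (2.4), for all $m$ and $F$,
$$\mathcal D_Fe^\theta-Q_F\psi=e^\theta\,\mathbf 1^T(z-\Lambda)^{-1}M^{-1}E(F). \tag{4.4}$$

Extend $\delta$ to functions of $(m,F)$ by setting $\delta F=F_1$. By (4.2), the right side of (4.4) and its variation vanish identically in $x,y,z$. The function $\mathcal D_Fe^\theta$ is always annihilated by $H_0$. Therefore $(H_0Q_F-Q_FH_U)\psi$ and its variation vanish. A differential operator in $x$ that kills $\psi$ for all $z$ is zero, so
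$$H_0Q_F=Q_FH_U,\qquad H_0\,\delta Q_F-\delta Q_F\,H_U=-2Q_F\circ\delta U.$$
Theorem 3.1(b) gives the first assertion.

For the second, put $Q=Q_F\circ\varphi$. Since $H_U\circ\varphi=\varphi H_v$ for all $m$,
$$H_0Q=QH_v,\qquad H_0\,\delta Q-\delta Q\,H_v=-2Q\,\delta v\,\partial .$$
By (4.4) at $z=0$, the function $(\delta Q)(1)$ is the variation of $R(F)(\partial_z)e^\theta|_{z=0}$. This is zero by (4.3). Hence $\delta Q=P\partial$ with $\operatorname{ord}P<N$, and Theorem 3.1(a) applies. ∎

**Theorem 4.1.** *Let $m(t)$ be any analytic motion, and let $N(N+3)\ge4n$; for example, $N=\lfloor2\sqrt n\rfloor$. Near every $t$ outside a discrete set, the function $v$ in (2.3) is part of a solution of the mKPESCS of degree $N$.*

**Proof.** On polynomials in $\zeta$ alone, $R$ is triangular with unit diagonal. So (4.3) has a unique solution $F_1\in\mathbb C[\zeta]$. It is linear in $F$, and $\deg F_1<\deg F$.

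With this choice, (4.2) consists of $2n$ homogeneous linear equations for the $(N+1)(N+2)/2>2n$ coefficients of $F$. Take a nonzero solution over the field of meromorphic functions of $t$. Outside a discrete set it is analytic and has a constant degree $N'\le N$. We have $N'\ge1$ because $E(1)\ne0$. Apply Lemma 4.1 and add $N-N'$ zero sources. ∎

**Theorem 4.2.** *Let $m(t)$ be a smooth motion for which $(m,\xi)$ is generic at $t_0$. Then the following hold near $t_0$.*

*(a) If $N(N+2)\ge2n$, then $v$ is part of a solution of the mKPESCS of degree $N$.*

*(b) If $N(N+3)\ge 2n$, then $U$ is part of a solution of the KPESCS of degree $N$.*

**Proof.** (a) On pairs of polynomials of degree at most $N$, consider the linear map
$$(F,F_1)\mapsto\big(F_{0N},\ E(F),\ E(F_1)+(\delta E)(F),\ R(F_1)+(\delta R)(F)\big)\in\mathbb C^{1+2n+(N+1)}. \tag{4.5}$$
It suffices to show that (4.5) is onto for one $(m,\xi)$. It is then onto for generic $(m,\xi)$. Cramer's rule gives a preimage of $(1,0,0,0)$ depending smoothly on $t$, and Lemma 4.1 applies to it.

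Substitute $\gamma=\gamma'/\varepsilon$, $\delta\gamma=\delta\gamma'/\varepsilon$, $\zeta=\zeta'/\varepsilon$, and regard $F,F_1$ as polynomials in $z,\zeta'$. In (4.1), $\Gamma$ is then replaced by $\varepsilon\Gamma=\operatorname{diag}(\gamma'_j)+O(\varepsilon)$, and $B=O(\varepsilon)$. As $\varepsilon\to0$, the map (4.5) tends to
$$(F,F_1)\mapsto\big(F_{0N},\ F(Z_j),\ F_1(Z_j)+dF_{Z_j}(\delta Z_j),\ F_1(0,\cdot)\big), \tag{4.6}$$
where $Z_j=(\lambda_j,-\gamma_j')$. Surjectivity is an open condition, so we need only treat (4.6).

A generic point imposes one condition on a nonzero space of polynomials. A generic point with a generic tangent vector imposes two conditions on a space of dimension at least two, because such a space contains two elements with nonconstant ratio.

Put $n_0=\min\{n,N(N+1)/2\}$. Take $\delta Z_j=0$ for $j\le n_0$, and take the other data generic. The multiples of $z$ of degree at most $N$ form a space of dimension $N(N+1)/2$, so
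$$F_1\mapsto\big(F_1(0,\cdot),\ F_1(Z_j)_{j\le n_0}\big)$$
is onto. The hypothesis gives $1+2n-n_0\le(N+1)(N+2)/2$, so
$$F\mapsto\big(F_{0N},\ F(Z_j)_{j\le n},\ dF_{Z_j}(\delta Z_j)_{j>n_0}\big)$$
is onto as well. The map (4.6) is block triangular with these two diagonal blocks, so it is onto.

(b) Here $n+1\le(N+1)(N+2)/2$. The same limit shows that $F\mapsto(F_{0N},E(F))$ is onto for generic $m$. Choose $F$ with $F_{0N}=1$ and $E(F)=0$, and then solve the second equation of (4.2) for $F_1$. ∎

## 5. The lower bound for the degree

**Theorem 5.1.** *Let $N(N+3)<2n$. For generic $(m,\xi)$, neither (2.1b), (2.6) nor (2.2b), (2.7) has a smooth solution with $N$ sources on any nonempty open set of the $(x,y)$-plane.*

We work on a rectangle where $\sigma\tau\ne0$. It is enough to treat the KPESCS. Indeed, given a solution of (2.1b), (2.6), put $q_i=\varphi\Psi_i$ and $r_i=-\Phi_{i,x}/\varphi$. These satisfy (2.2b). Moreover $\delta\ln\varphi=c(y)-\sum\Psi_i\Phi_i$ and $2U=(\ln\varphi)_y-v_x-v^2$. Hence
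$$2\,\delta U=H_v(\delta\ln\varphi)=c'+2\sum(\Psi_i\Phi_{i,x})_x=c'-2\sum(q_ir_i)_x,$$
which gives (2.7).

So let $q$ be a row and $r$ a column of $N$ smooth functions satisfying (2.2b), (2.7). Then
$$qr=\delta w+c_0(y)+c_1(y)x. \tag{5.1}$$
The proof has three steps. We show that products of derivatives of $q$ and $r$ are rational. We then encode $q,r$ by finitely many parameters. Finally we bound the dimension of the set of motions that these parameters produce.

The zeros $x_j(y)$ of $\tau$ behave like $-2\lambda_jy$ for large $y$, so they are simple for all but finitely many $y$. Fix such a value $y_0$ in the rectangle, and put $p_j=-\frac12\partial_yx_j$. We say that a function of $x$ has *type $\pm$* if near each $x_j$ it has the form
$$\rho\,\big((x-x_j)^{-1}\pm p_j\big)+O(x-x_j),$$
where $\rho$ may be zero. The coefficient of $(x-x_j)^{-2}$ in (2.2b) shows that $\psi$ has type $+$ and $\psi^*$ has type $-$.

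**Lemma 5.1.** *At $y=y_0$, every product $q^{(i)}r^{(j)}$ is a rational function of $x$ and is $O(x^{i+j+1})$ at infinity. Moreover, for each $L$ there is a function $K(x,x')$ such that $\tau(x)\tau(x')K$ is entire, $K$ has type $+$ in $x$ and type $-$ in $x'$, and*
$$q^{(i)}r^{(j)}=\partial_x^i\partial_{x'}^jK\big|_{x'=x}\qquad(i+j\le L).$$

**Proof.** The product $q(x)r(x')$ solves
$$K_y=K_{xx}-K_{x'x'}+2\big(U(x)-U(x')\big)K. \tag{5.2}$$
So do
$$K_*=\operatorname{Res}\ \delta\psi(x)\,\psi^*(x'),\qquad K_{k,l}=\operatorname{Res}\ z^{-k-1}\Big[\Big(\frac1{2z}\partial_z\Big)^l\psi(x)\Big]\psi^*(x'),$$
for $k\ge-1$, $l\ge0$. For $K_*$ this uses (2.5).

These kernels have the stated poles and types. Only the behaviour of $K_*$ in $x$ needs comment. Write $\psi=\sum_{i\ge-1}\rho_i(x-x_j)^i$. Then
$$\delta\psi=\sum\delta\rho_i\,(x-x_j)^i-\delta x_j\,\psi_x,\qquad \delta\rho_0=p_j\,\delta\rho_{-1}+\rho_{-1}\,\delta p_j.$$
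The terms containing $\delta x_j$ and $\delta p_j$ drop out of $K_*$ by (2.5).

The kernels also have the stated growth. The expansions of $e^{-\theta}\psi$, $e^{-\theta}\delta\psi$ and $e^\theta\psi^*$ in $z^{-1}$ have coefficients that are rational in $x$ and bounded at infinity. The operator $(2z)^{-1}\partial_z$ introduces $x$ only through $x/z$. So after applying $\partial_x^i\partial_{x'}^j$ and putting $x'=x$, each integrand has the form $z^{i+j}\sum_{a\ge0}h_a(x)z^{-a}$, with $h_a$ rational and $O(x^a)$. Its residue is $h_{i+j+1}$.

It remains to match $q(x)r(x')$ by a finite combination of these kernels. Put $s=x-x'$, and write the Taylor series of a solution of (5.2) as $\sum\kappa_k(x',y)s^k/k!$. With primes on $\kappa_k$ denoting $\partial_{x'}$, equation (5.2) gives
$$2\kappa_{k+1}'=\partial_y\kappa_k+\kappa_k''-2\sum_{i=1}^k\binom ki U^{(i)}\kappa_{k-i}. \tag{5.3}$$
The expansions at $z=\infty$ give
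$$K_*|_{s=0}=\delta w,\qquad K_{-1,l}|_{s=0}=\tfrac12\,l\,y^{l-1}x,\qquad K_{k,l}=y^l\frac{s^k}{k!}+O(s^{k+1})\quad(k\ge0).$$

By (5.1), we can subtract from $q(x)r(x')-K_*$ a combination of the $K_{-1,l}$ and $K_{0,l}$ so that the remainder has $\kappa_0=O((y-y_0)^{L+1})$. Suppose that $\kappa_i=O((y-y_0)^{L+1-i})$ for $i\le k$, where $k<L$. By (5.3), the Taylor coefficients of $\kappa_{k+1}$ at $y_0$ of order less than $L-k$ are independent of $x'$. A combination of the $K_{k+1,l}$ removes them without changing $\kappa_0,\dots,\kappa_k$. In the end $\kappa_0,\dots,\kappa_L$ all vanish at $y_0$. ∎

The motion of the poles can be read off from these products. We have $w=-\sum(x-x_j)^{-1}$ and $(\ln\tau)_y=\sum2p_j(x-x_j)^{-1}$. The identity $(q_xr-qr_x)_x=(qr)_y$ and (5.1) show that $q_xr-qr_x+\delta(\ln\tau)_y$ is a polynomial in $x$. Since $(qr)_x$ has no residues,
$$\delta x_j=-\operatorname{res}_{x_j}(x-x_j)\,qr,\qquad \delta p_j=-\operatorname{res}_{x_j}q_xr. \tag{5.4}$$

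We now introduce the parameters. For $d\in\mathbb Z^\nu$, let $Y_d$ be the set of all $(x_j,p_j,A,f,g)$ of the following kind. The $x_j$ are distinct, and $A(x)$ is a polynomial $\nu\times\nu$ matrix. The row $f(x)$ and the column $g(x)$ are rational, with at most simple poles at the $x_j$ and no other finite poles. With $\nabla f=f'+fA$ and $\nabla g=g'-Ag$, we require:

1. $\deg A_{ik}\le1+d_k-d_i$, and $f_k=O(x^{d_k})$, $g_k=O(x^{1-d_k})$ at infinity.
2. $(\nabla-p_j)\big((x-x_j)f\big)$ and $(\nabla+p_j)\big((x-x_j)g\big)$ vanish at $x_j$.
3. The matrix $\big(x^{-l-d_k}(\nabla^lf)_k\big)_{0\le l<\nu,\ 1\le k\le\nu}$ is invertible at $x=\infty$.

A polynomial of negative degree is understood to be zero. The set $Y_d$ is a quasi-affine variety, possibly reducible. Define $\pi:Y_d\to\mathbb C^{4n}$ by $\pi=(x_j,p_j,X_j,P_j)_{j\le n}$, where
$$X_j=-\operatorname{res}_{x_j}(x-x_j)fg,\qquad P_j=-\operatorname{res}_{x_j}(\nabla f)g .$$

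**Lemma 5.2.** *At $y=y_0$, either all $\delta x_j$ and $\delta p_j$ vanish, or $(x_j,p_j,\delta x_j,\delta p_j)\in\pi(Y_d)$ for some $d\in\mathbb Z^\nu$ with $1\le\nu\le N$ and $|d_k|\le(n+1)\nu$.*

**Proof.** On $\mathbb C(x)[\partial]$ consider the pairing $\langle S_1,S_2\rangle=(S_1q)(S_2r)$. By Lemma 5.1 it takes values in $\mathbb C(x)$. It is $\mathbb C(x)$-bilinear, of some rank $\nu\le N$. If $\nu=0$, then (5.4) gives the first alternative.

Let $\nu\geq 1$. By the Leibniz rule, the left and right kernels of the pairing are stable under $\partial$. The quotients by them are dual differential modules $\mathcal E,\mathcal E^*$ of dimension $\nu$. They are generated by the classes of $1$, which we again call $q$ and $r$.

Choose polynomials $\beta_\pm$ with $\beta_\pm(x_j)=\pm p_j+\tau''(x_j)/(2\tau'(x_j))$, and put $T_\pm=\tau^{-1}(\partial-\beta_\pm)\circ\tau$. A function $h$ with $\tau h$ entire has type $\pm$ exactly when $T_\pm h$ is entire. Let $\mathcal L\subset\mathcal E$ be generated over $\mathbb C[x][\partial]$ by $\tau q$ and $T_+q$. Let $\mathcal L'\subset\mathcal E^*$ be generated in the same way by $\tau r$ and $T_-r$.

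By Lemma 5.1, the pairing of an element of $\mathcal L$ with an element of $\mathcal L'$ is both rational and entire, hence polynomial. Since $\mathcal L$ and $\mathcal L'$ span $\mathcal E$ and $\mathcal E^*$, it follows that $\mathcal L$ is a free $\mathbb C[x]$-module of rank $\nu$.

Let $\mathcal O$ be the ring of rational functions regular at infinity, and put $\mathcal L_\infty=\sum_{i\ge0}\mathcal O\,x^{-i}q^{(i)}$. Its pairing with every $x^{-j-1}r^{(j)}$ lies in $\mathcal O$. So it is a free $\mathcal O$-module of rank $\nu$, and it is stable under $x^{-1}\partial$.

The pair $\mathcal L,\mathcal L_\infty$ defines a vector bundle on $\mathbb P^1$. By the Birkhoff–Grothendieck theorem [17], this bundle is a sum of line bundles. In other words, $\mathcal L$ has a basis $e_k$ such that the $x^{d_k}e_k$ form a basis of $\mathcal L_\infty$ for some integers $d_k$. Define $A,f,g$ by
$$\partial e_i=\sum_k A_{ik}e_k,\qquad q=\sum_k f_ke_k,\qquad g_k=\langle e_k,r\rangle .$$

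The matrix $A$ is polynomial because $\partial\mathcal L\subset\mathcal L$. The pole conditions and property 2 follow from $\tau q,T_+q\in\mathcal L$ and $\tau r,T_-r\in\mathcal L'$. Property 1 follows from the stability of $\mathcal L_\infty$, from $q\in\mathcal L_\infty$, and from $\langle\mathcal L_\infty,r\rangle\subset x\mathcal O$. The operator $x^{-1}\partial$ acts linearly on $\mathcal L_\infty/x^{-1}\mathcal L_\infty\cong\mathbb C^\nu$ with cyclic vector $q$, which gives property 3. By (5.4), $X_j=\delta x_j$ and $P_j=\delta p_j$.

Finally, the rows $\nabla^lf$ with $l<\nu$ are linearly independent. So for each $k$, some $(\nabla^lf)_k$ is nonzero. Its denominator divides $\tau^\nu$ and it is $O(x^{d_k+l})$, whence $d_k\ge-(n+1)\nu$. The same argument for $g$ gives the upper bound. ∎

**Lemma 5.3.** $\dim\pi(Y_d)\le2n+\nu(\nu+3)$.

**Proof.** Near $x_j$ put $s=x-x_j$ and write
$$f=a_js^{-1}+f^0+f^1s+\cdots,\qquad g=b_js^{-1}+g^0+g^1s+\cdots .$$
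Property 2 says that $f^0=a_j(p_j-A(x_j))$ and $g^0=(A(x_j)-p_j)b_j$. Hence
$$X_j=-a_jb_j,\qquad P_j=a_jg^1-f^1b_j-a_jA'(x_j)b_j .$$

Let $\mathrm d$ be the exterior differential on the smooth part of $Y_d$, taken at fixed $x$. Then
$$\mathrm df=a_j\,\mathrm dx_j\,s^{-2}+\mathrm da_j\,s^{-1}+(\mathrm df^0-f^1\,\mathrm dx_j)+O(s).$$
When we insert the values of $f^0$ and $g^0$, the terms with $\mathrm da_j$ cancel:
$$\operatorname{res}_{x_j}(\mathrm df\,g)=P_j\,\mathrm dx_j-X_j\,\mathrm dp_j-a_j\,(\mathrm dA)(x_j)\,b_j .$$
The sum of these residues is the coefficient of $x^{-1}$ in $\mathrm df\,g$ at infinity. By property 1, the only differentials in this coefficient are those of the coefficients of $x^{d_k},x^{d_k-1},x^{d_k-2}$ in the $f_k$.

Let $\vartheta:Y_d\to\Theta$ record these $3\nu$ coefficients together with the coefficients of $A$, where $\Theta$ is the vector space of all such data. We have shown that
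$$\sum_j(P_j\,\mathrm dx_j-X_j\,\mathrm dp_j)=\sum_i\mu_i\,\mathrm d\vartheta_i \tag{5.5}$$
for some regular functions $\mu_i$. Let $V$ be the tangent space of $Y_d$ at a smooth point, and let $V_0=\ker\mathrm d\vartheta\subset V$. Applying $\mathrm d$ to (5.5), we see that $\mathrm d\pi(V_0)$ is isotropic for the symplectic form $\sum(\mathrm dP_j\wedge\mathrm dx_j-\mathrm dX_j\wedge\mathrm dp_j)$ on $\mathbb C^{4n}$. Therefore
$$\dim\mathrm d\pi(V_0)\le2n. \tag{5.6}$$

Let $\mathfrak g$ be the algebra of polynomial matrices $C$ with $\deg C_{ik}\le d_k-d_i$. Its group of units is connected and acts on $Y_d$ by
$$A\mapsto C'C^{-1}+CAC^{-1},\qquad f\mapsto fC^{-1},\qquad g\mapsto Cg .$$
The action preserves $\pi$. It also induces an action on $\Theta$ for which $\vartheta$ is equivariant. Let $\mathfrak s\subset\mathfrak g$ be the infinitesimal stabilizer of the image of our point in $\Theta$. Tangents to the orbit lie in $\ker \mathrm d\pi$, so (5.6) gives
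$$\dim\mathrm d\pi(V)\le2n+\dim\Theta-\dim\mathfrak g+\dim\mathfrak s. \tag{5.7}$$
Counting coefficients,
$$\dim\Theta-\dim\mathfrak g=3\nu+\#\{(i,k):d_k-d_i\ge-1\}. \tag{5.8}$$

Let $C\in\mathfrak s$. Then $C'=[A,C]$ and $(fC)_k=O(x^{d_k-3})$. The first equation gives $(\nabla^lf)C=\nabla^l(fC)$, and the $k$th component of this row is $O(x^{d_k+l-3})$. Property 3 now implies $\deg C_{ik}\le d_k-d_i-3$. As a solution of $C'=[A,C]$, the matrix $C$ is determined by $C(0)$. Hence
$$\dim\mathfrak s\le\#\{(i,k):d_k-d_i\ge3\}=\#\{(i,k):d_k-d_i\le-3\}.$$
The last set of pairs is disjoint from the set in (5.8). So the right side of (5.7) is at most $2n+3\nu+\nu^2$. This bounds the rank of $\pi$ on each component of $Y_d$, and hence the dimension of its image. ∎

**Proof of Theorem 5.1.** Lemma 5.2 involves finitely many sets. By Lemma 5.3, each has dimension at most $2n+N(N+3)<4n$. So a nonzero polynomial $\Delta$ on $\mathbb C^{4n}$ vanishes on all of them. Multiplying its images under permutations of the index $j$, we may assume that $\Delta$ is symmetric.

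By implicit differentiation of $\tau=0$, the quantities $p_j,\delta x_j,\delta p_j$ are rational in $x_j,y,m,\xi$. Therefore $\Delta(x_j,p_j,\delta x_j,\delta p_j)$ is a rational function of $(y,m,\xi)$.

This function is not identically zero. To see this, put $y=0$ and $\gamma=\gamma'/\varepsilon$ with distinct $\gamma_j'$. Perturbation of simple eigenvalues shows that $(\varepsilon x_j,p_j)$ is holomorphic at $\varepsilon=0$, with value $(-\gamma_j',\lambda_j)$. Hence $m\mapsto(x_j,p_j)$ is a local isomorphism somewhere, and so is its tangent map $(m,\xi)\mapsto(x_j,p_j,\delta x_j,\delta p_j)$.

If $N$ sources exist for $(m,\xi)$, then by Lemma 5.2 the numerator of this rational function vanishes for infinitely many $y$. All its coefficients as a polynomial in $y$ then vanish at $(m,\xi)$. These equations define a proper algebraic subset. ∎

Theorems 4.2 and 5.1 combine as follows.

**Theorem 5.2.** *Let $N_0=\big\lceil(\sqrt{8n+9}-3)/2\big\rceil$. For a generic motion of the $n$-pole solution (2.3), the least degree of the KPESCS is $N_0$. The least degree $N_{\min}$ of the mKPESCS satisfies*
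$$\lfloor\sqrt{2n}\rfloor-1\le N_0\le N_{\min}\le\lfloor\sqrt{2n}\rfloor .$$
*If $N(N+1)\le2n\le N(N+2)$ for an integer $N$, then $N_{\min}=N$.*

**Proof.** The least solution of $N(N+3)\ge2n$ is $N_0$, and the least solution of $N(N+2)\ge2n$ is $N=\lfloor\sqrt{2n}\rfloor$. For this $N$ we have $(N-2)(N+1)<2n$, so $N_0\ge N-1$. If also $N(N+1)\le2n$, then $(N-1)(N+2)<2n$, so $N_0=N$. ∎

**Remark.** For the other values of $n$, namely $2,5,8,9,13,\dots$, we have not decided which of the two possible values $N_{\min}$ takes. As in [3], no reality or boundedness condition is imposed on the sources. The lower bound remains valid under any such condition, but the upper bounds are not claimed to.

## 6. Some examples

**Example 1: a moving spectral parameter.** Let $n=1$ and $X=x+2\lambda(t)y+\gamma(t)$. The choice $F=1-z/\lambda$ has $E(F)=0$ and $R(F)=1$ for all $m$. It leads to the following solution of the mKPESCS of degree one:
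$$v=-\frac1{X(\lambda X+1)},\qquad \Psi_1=\frac{e^{\lambda x+\lambda^2y}}{\lambda X+1},$$
$$\Phi_1=e^{-\lambda x-\lambda^2y}\left[\frac{2\dot\lambda y+\dot\gamma-3\lambda^2}{X}+\dot\lambda\Big(X+\frac2\lambda\Big)\right].$$
The wave has the profile of the rational solutions in Examples 1 and 2 of [3]. Here both $\lambda(t)\neq0$ and $\gamma(t)$ are arbitrary.

**Example 2: two poles and one source.** Let $n=2$, and define $a,b$ by
$$a\lambda_1+b=\gamma_1+\frac1{\lambda_1-\lambda_2},\qquad a\lambda_2+b=\gamma_2-\frac1{\lambda_1-\lambda_2}.$$
Then $F=\zeta+az+b$ satisfies $E(F)=0$. With $X=x+b$ and $Y=2y+a$,
$$\tau=(X+\lambda_1Y)(X+\lambda_2Y)+Y .$$
The function
$$h=(\partial+\lambda_1)(\partial+\lambda_2)\,Y^{-1/2}e^{X^2/(2Y)}=Y^{-5/2}\,\tau\,e^{X^2/(2Y)}$$
solves $h_y=-h_{xx}$, and $(\ln h)_{xx}=U+1/Y$. Hence
$$U=\partial^2\ln\tau,\qquad q_1=\frac1{Yh},\qquad r_1=-Yh\,\Big(\frac{\delta h}{h}\Big)_x$$
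solve the KPESCS of degree one. A single source of Gaussian type carries the four arbitrary functions $\lambda_1,\lambda_2,\gamma_1,\gamma_2$.

**Example 3: many poles.** By Theorem 5.2, the least degree of the mKPESCS for a generic motion is $2$ for $n=3,4$, and $4$ for $n=10,11,12$. For $n=5100$ it is $100$. In that case $100$ sources carry $10200$ arbitrary functions of $t$, whereas the repeated transformation of [3] introduces $100$ functions with the same number of sources.

**Example 4: real lumps.** The real $k$-lump solutions of KPI [14] correspond to imaginary $y$ and $n=2k$, with $\lambda_{k+j}=-\bar\lambda_j$ and $\gamma_{k+j}=\bar\gamma_j$. These conditions on $m$ and $\xi$ define a real form of $\mathbb C^{4n}$, which lies in no proper algebraic subset. So a generic motion of $k$ real lumps solves the KPESCS with $N$ complex sources if and only if $N(N+3)\ge4k$.
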